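\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Mb}{\mathfrak M_b(\Omega)}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\e}{\mathbf e}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Uniqueness and sharp solvability for nonlocal equations]{Uniqueness and sharp solvability for nonlinear nonlocal equations with absorption and measure data}
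\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s\in(0,1)$, $1<p<\frac Ns$, and let $L$ be a fractional $p$-Laplace type operator with a measurable kernel. We consider $Lu+g(u)=\mu$ in a bounded domain, with zero exterior values, where $g$ is nondecreasing and $\mu$ is an arbitrary finite signed measure. We prove a comparison principle, and hence uniqueness, for very weak solutions whose truncations satisfy natural energy conditions. For $g(t)=|t|^{\kappa-1}t$, $\kappa>p-1$, such a solution exists if and only if $\mu$ is absolutely continuous with respect to the Bessel capacity $\Capa_{sp,\frac{\kappa}{\kappa-p+1}}$. We also give a necessary and sufficient condition for every doubling $g$, and we determine all $g$ for which every measure gives a solution. An example shows that uniqueness fails without the energy conditions.
\end{abstract}

\maketitle
\tableofcontents

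\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, $s\in(0,1)$ and $1<p<\frac Ns$. The subject of this paper is the absorption problem
\begin{equation}\tag{$P$}\label{P}
\left\{\begin{aligned}
Lu+g(u)&=\mu&&\text{in }\Omega,\\
u&=0&&\text{in }\R^N\setminus\Omega .
\end{aligned}\right.
\end{equation}
The datum $\mu$ belongs to the space $\Mb$ of finite signed Radon measures on $\Omega$, extended by zero, and $g\in C(\R)$ is nondecreasing with $g(0)=0$. The operator is built from a measurable symmetric kernel $K$ such that
\[
\Lambda_K^{-1}|y-z|^{-N-sp}\le K(y,z)\le\Lambda_K|y-z|^{-N-sp}.
\]
With $\Phi(t)=|t|^{p-2}t$, $Du(y,z)=u(y)-u(z)$ and $\dd\nu=K(y,z)\dd y\dd z$, it is given by
\[
\langle Lu,\phi\rangle=\iint_{\R^N\times\R^N}\Phi(Du)\,D\phi\dd\nu .
\]
We write $G_a$ for the Bessel kernel and $\Capa_{a,\beta}$ for the Bessel capacity \cite{AH}. The Wolff potential of a measure $\lambda\ge0$ is
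\[
\W[\lambda](x)=\int_0^\infty\Big(\frac{\lambda(B_r(x))}{r^{N-sp}}\Big)^{\frac1{p-1}}\frac{\dd r}{r}.
\]

For linear operators the problem is well understood. If $g(t)=|t|^{\kappa-1}t$, solutions are unique, and they exist exactly when $\mu$ does not charge the null sets of $\Capa_{2s,\kappa'}$. This is due to Baras and Pierre \cite{BP} for the Laplacian and to Chen and V\'eron \cite{CV} for the fractional Laplacian. General linear Dirichlet operators are treated in \cite{Kl,KR}. These works rely on Green kernels and duality.

Less is known for the local operator $-\Delta_p$. Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV} proved that absolute continuity with respect to $\Capa_{p,\frac\kappa{\kappa-p+1}}$ is sufficient for existence. The necessary condition of Bidaut-V\'eron \cite{B} involves the exponent $\frac\kappa{\kappa-p+1}+\eps$ instead. Uniqueness of renormalized solutions with general measure data is a long-standing question, even for $g=0$; see \cite{DMOP,Ki}.

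For the nonlinear nonlocal equation $Lu=\mu$, solutions obtained as limits of approximations were constructed by Kuusi, Mingione and Sire \cite{KMS} for $p>2-\frac sN$, and by Gkikas \cite{G} and Nguyen, Ok and Song \cite{NOS} for all $1<p<\frac Ns$. The uniqueness results that we know of for $p\ne2$ require data that do not charge sets of zero capacity, such as the $L^1$ data in \cite{AAB,ZZ}. The closest work to ours is \cite{G}, which gives two sufficient conditions for the solvability of \eqref{P}. By \cite[Theorem 1.2]{G}, every $\mu$ gives a solution if
\begin{equation}\label{sub}
\int_1^\infty\big(g(t)-g(-t)\big)\,t^{-q_c-1}\dd t<\infty,\qquad q_c:=\frac{N(p-1)}{N-sp}.
\end{equation}
By \cite[Theorem 1.3]{G}, the power case is solvable if $\mu$ is absolutely continuous with respect to $\Capa_{sp,\frac\kappa{\kappa-p+1}}$.

Our purpose is to show that both conditions are also necessary and that the solution is unique. We first specify the class of solutions. Let $T_k(t)=\max(-k,\min(t,k))$, let $W_0^{s,p}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^N)$, and define the measures
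\[
e_k[u](E)=\frac1k\iint_{E\times\R^N}|Du|^{p-1}|DT_ku|\dd\nu,\qquad k>0 .
\]

\begin{definition}\label{def}
As in \cite{G}, a function $u:\R^N\to\R$ is a \emph{very weak solution} of \eqref{P} if
\begin{itemize}
\item[(i)] $T_ku\in W_0^{s,p}(\Omega)$ for all $k>0$;
\item[(ii)] $u\in W^{h,\ell}(\R^N)$ for all $0<h<s$ and $0<\ell<\frac{N(p-1)}{N-s}$;
\item[(iii)] $g(u)\in L^1_{loc}(\Omega)$ and $Lu+g(u)=\mu$ in $\mathcal D'(\Omega)$.
\end{itemize}
We call it \emph{admissible} if, in addition, $g(u)\in L^1(\Omega)$ and
\begin{gather}
M(u):=\sup_{k\ge1}e_k[u](\R^N)<\infty,\tag{A1}\label{A1}\\
\inf_{Q\subset\Omega\text{ compact}}\ \limsup_{k\to\infty}e_k[u](\R^N\setminus Q)=0.\tag{A2}\label{A2}
\end{gather}
A measure $\mu$ is \emph{good} if \eqref{P} has an admissible solution.
\end{definition}

Condition \eqref{A1} is the estimate obtained by testing formally with $T_ku$. Condition \eqref{A2} excludes a hidden datum on $\partial\Omega$, such as a Dirac mass at the centre of a punctured ball. It will turn out to be superfluous if there is $c_0>0$ with
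\begin{equation}\label{dens}
|B_r(x)\setminus\Omega|\ge c_0|B_r|\qquad\text{for all }x\in\partial\Omega,\ 0<r<1,
\end{equation}
for instance if $\Omega$ is Lipschitz.

We say that $\mu_n\to\mu$ \emph{narrowly} if $\mu_n\to\mu$ in $\mathcal D'(\Omega)$ and the measures $|\mu_n|$ are bounded and uniformly tight in $\Omega$. Admissibility is preserved when the right-hand sides converge narrowly (Proposition \ref{green}). In particular, the solutions of \eqref{P} constructed in \cite{G} are admissible.

Our first result imposes no restriction on $g$ or on the measures.

\begin{theorem}\label{unique}
Let $u,v$ be admissible solutions of \eqref{P} with data $\mu_1,\mu_2\in\Mb$. Then, with $c=c(N,s,p,\Lambda_K)>0$,
\begin{equation}\label{contr}
c\,|\Omega|^{-\frac{sp}N}\int_\Omega\big(\Phi(u)-\Phi(v)\big)_+\dd x+\int_\Omega\big(g(u)-g(v)\big)_+\dd x\le(\mu_1-\mu_2)^+(\Omega).
\end{equation}
Hence $\mu_1\le\mu_2$ implies $u\le v$, and \eqref{P} has at most one admissible solution. If $\Omega$ satisfies \eqref{dens}, the same holds without assuming \eqref{A2}.
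\end{theorem}

To our knowledge this is new for $p\neq2$ even for the equation $(-\Delta)^s_pu=\mu$. It implies that a solution obtained as a limit of approximations does not depend on the narrow approximation of $\mu$.

The next two theorems complete Theorems 1.2 and 1.3 of \cite{G}.

\begin{theorem}\label{subcritical}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The function $g$ satisfies \eqref{sub}.
\item[(ii)] Every $\mu\in\Mb$ is good.
\item[(iii)] The measures $\delta_x$ and $-\delta_x$ are good for some $x\in\Omega$.
\end{itemize}
If they hold and $\mu_n\to\mu$ narrowly, then the admissible solutions satisfy $u_n\to u$ in measure and $g(u_n)\to g(u)$ in $L^1(\Omega)$.
\end{theorem}

\begin{theorem}\label{power}
Let $\kappa>p-1$, $g(t)=|t|^{\kappa-1}t$ and $\mu\in\Mb$. Problem \eqref{P} has an admissible solution if and only if
\[
|\mu|(E)=0\quad\text{for every Borel set }E\subset\Omega\text{ with }\Capa_{sp,\frac\kappa{\kappa-p+1}}(E)=0 .
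\]
The admissible solution is unique.
\end{theorem}

The power case is a consequence of the following general criterion.

\begin{theorem}\label{doubling}
Assume that $|g(2t)|\le C_g(1+|g(t)|)$ for all $t\in\R$. Then $\mu\in\Mb$ is good if and only if there are measures $\lambda_i^\pm\ge0$ such that
\[
\mu^\pm=\sum_{i=1}^\infty\lambda_i^\pm\qquad\text{and}\qquad g\big(\pm\W[\lambda_i^\pm]\big)\in L^1(\Omega)\quad\text{for every }i.
\]
In particular, the set of good measures does not depend on $K$.
\end{theorem}

Some condition beyond (i)--(iii) of Definition \ref{def} is needed for uniqueness. We show this by a nonlocal version of Serrin's example \cite{S}, with dummy variables added as in \cite{Pr}.

\begin{proposition}\label{example}
Let $N\ge2$, $p=2$, $s<\frac12$, $\Omega=B_1$ and $g=0$. There are a kernel $K$ and a datum in $L^1(\Omega)$ for which \eqref{P} has two different very weak solutions.
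\end{proposition}

Theorem \ref{unique} follows from a Kato inequality for two solutions; see \cite{BrP} for the Laplacian. As in \cite{DMOP}, we split measures into a diffuse and a concentrated part and follow the energy at high levels. The difficulty is that $\{u>v\}$ and $\{u\le v\}$ might carry concentrated masses that cancel each other. Nonlocality rules this out. Any two points of one set interact with every point of the other, so the smaller of the two sets in a ball carries little flux (Lemma \ref{minority}). This can be exploited on balls where the total flux is controlled by the mass, and such balls exist at almost every point of a concentrated measure (Lemma \ref{scales}).

For necessity we prove a lower bound in the spirit of \cite{KM}. The usual Wolff lower bound is not available, since $\mu-g(u)$ changes sign. We use instead that the diffuse part is negligible at almost every point of the concentrated part.

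We do not treat source terms or the local case $s=1$. For supercritical $g$ that are not doubling we obtain uniqueness, but no explicit criterion for existence. If $sp<1$, the necessity in Theorem \ref{power} holds for all very weak solutions (Remark \ref{all}). For $sp\ge1$ we prove it only under \eqref{A1} and $g(u)\in L^1(\Omega)$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} develops the theory of admissible solutions and contains the proofs of Theorem \ref{unique} and Proposition \ref{example}. Section \ref{s3} gives a sufficient and a necessary condition for solvability, from which Theorems \ref{subcritical}--\ref{doubling} are deduced.

\section{Very weak solutions}\label{s2}

Unless indicated otherwise, constants depend only on $N,s,p,\Lambda_K$. We put $\overline f(y,z)=\frac12(f(y)+f(z))$, so that $D(f_1f_2)=\overline{f_1}Df_2+\overline{f_2}Df_1$. For a function $H$ on $\R^N\times\R^N$, the distribution $\phi\mapsto\iint H\,D\phi\dd\nu$ is denoted by $D^*H$. Thus $Lu=D^*\Phi(Du)$, and $D^*H\in L^1(\R^N)$ if $H\in L^1(\nu)$.

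The words \emph{polar} and \emph{q.e.} refer to the capacity of $W^{s,p}(\R^N)$, which has the same null sets as $\Capa_{s,p}$ \cite[Section 4.4]{AH}. Sobolev functions are taken quasicontinuous. We recall that a convergent sequence in $W^{s,p}$ has a q.e.\ convergent subsequence, and that $W_0^{s,p}(O\setminus Z)=W_0^{s,p}(O)$ if $O$ is open and $Z$ is compact and polar.

Every finite measure splits uniquely as $\tau=\tau_d+\tau_c$. The \emph{diffuse} part $\tau_d$ does not charge polar sets, and the \emph{concentrated} part $\tau_c$ is carried by a polar set. Functions in $L^1$ are diffuse.

Set $\M[\lambda](x)=\sup_{r>0}\big(r^{sp-N}\lambda(B_r(x))\big)^{\frac1{p-1}}$. We use three known facts about a finite measure $\lambda\ge0$.
\begin{itemize}
\item[(K1)] Let $a>0$ and $1<\beta<\infty$. Then $\lambda$ vanishes on the null sets of $\Capa_{a,\beta}$ if and only if it is a countable sum of compactly supported measures $\lambda_i\ge0$ with $G_a*\lambda_i\in L^{\beta'}(\R^N)$. See \cite{BP} and \cite[Section 2]{BNV}.
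\item[(K2)] Let $\lambda$ have compact support. Then $G_s*\lambda\in L^{p'}(\R^N)$ if and only if $\int\W[\lambda]\dd\lambda<\infty$ \cite[Section 4.5]{AH}. If the support lies in $\Omega$ and $\kappa>p-1$, then $G_{sp}*\lambda\in L^{\frac\kappa{p-1}}(\R^N)$ if and only if $\W[\lambda]\in L^\kappa(\Omega)$ \cite[Theorem 2.3]{BNV}.
\item[(K3)] If $\lambda$ has compact support, then for $t>0$ and $0<\eps\le\eps_0(N,s,p)$,
\[
|\{\W[\lambda]>3t\}|\le Ce^{-c/\eps}|\{\W[\lambda]>t\}|+|\{\M[\lambda]>\eps t\}| .
\]
See \cite{HJ} and \cite[Proposition 2.2]{BNV}.
\end{itemize}
Facts (K1) and (K2) have two consequences.
\begin{itemize}
\item[(K4)] If $m\ge0$ is concentrated, then $\W[m]=\infty$ $m$-a.e. Otherwise the restriction of $m$ to some compact subset of a set $\{\W[m]\le n\}$ would be nonzero and diffuse.
\item[(K5)] A diffuse $\lambda\ge0$ is a countable sum of measures with bounded Wolff potential. Indeed, it is a countable sum of compactly supported $\lambda_i$ with $\W[\lambda_i]$ bounded on $\operatorname{supp}\lambda_i$. Moreover, $\W[\lambda_i](y)\le C\W[\lambda_i](x)$ if $x$ is a point of the support nearest to $y$.
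\end{itemize}

\subsection{A priori estimates}

Let $\T$ be the class of a.e.\ finite measurable functions that satisfy Definition \ref{def}(i) and \eqref{A1}. We fix exponents $\alpha$ and $\delta>0$ such that
\begin{gather*}
s<\alpha<\min\{1,sp\},\qquad \delta(p-1)<\min\{(\alpha-s)p,\,sp\},\\
q:=(1+\delta)(p-1)<q_*:=\frac{N(p-1)}{N-sp+\alpha}.
\end{gather*}
Note that $q_*<q_c$. The first lemma uses the standard truncation argument; compare \cite{KMS,G}.

\begin{lemma}\label{apriori}
Let $u\in\T$ and $M(u)\le M$. Then $u$ is finite q.e., it satisfies Definition \ref{def}(ii), and there is $\gamma>0$ such that, for $t\ge1$ and measurable $E$,
\begin{gather}
|\{|u|>t\}|\le C_M\,t^{-q_c},\label{weak}\\
\iint_{E\times\R^N}|Du|^{p-1}\min\{1,|y-z|\}^\alpha\dd\nu\le C_M|E|^\gamma.\label{small}
\end{gather}
Here $C_M$ may also depend on $M$ and $|\Omega|$. If $u_n\in\T$, $M(u_n)\le M$ and $u_n\to u$ a.e., then $Lu_n\to Lu$ in $\mathcal D'(\R^N)$.
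\end{lemma}

\begin{proof}
For $k\ge1$ we have $\iint|DT_ku|^p\dd\nu\le Mk$. So $\{|u|\ge k\}$ has capacity $O(k^{1-p})$, and Sobolev's inequality gives \eqref{weak}.

Let $h,\ell$ be as in Definition \ref{def}(ii), and consider $\iint|Du|^\ell|y-z|^{-N-h\ell}$. The pairs with $|y-z|>1$ are controlled by \eqref{weak}. By H\"older's inequality, the remaining pairs with $2^{n-1}<\max\{|u(y)|,|u(z)|\}\le2^n$, $n\geq1$, contribute at most
\[
C(M2^n)^{\ell/p}\,|\{|u|>2^{n-1}\}|^{1-\ell/p}.
\]
This is summable because $\ell<\frac{N(p-1)}{N-s}$. The pairs where the maximum is at most $1$ contribute at most $CM^{\ell/p}|\Omega|^{1-\ell/p}$.

Now take $\ell>p-1$, and take $h$ so close to $s$ that $0<sp-h(p-1)<\alpha$. Then $\Phi(Du)|y-z|^{-h(p-1)}$ is bounded in $L^{\ell/(p-1)}(|y-z|^{-N}\dd y\dd z)$. H\"older's inequality gives \eqref{small} with $\gamma=1-\frac{p-1}\ell$. The last assertion holds because a bounded, a.e.\ convergent sequence in this space converges weakly.
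\end{proof}

Since $Du=0$ unless $y$ or $z$ lies in $\Omega$, the integral in \eqref{small} is also finite for $E=\R^N$.

We shall work with pairs $U=(u,v)\in\T\times\T$, and we use the maximum norm in $\R^2$. Put
\[
\varrho=\max\{|U(y)|,|U(z)|\},\qquad \e_k=\tfrac1k\big(|Du|^{p-1}|DT_ku|+|Dv|^{p-1}|DT_kv|\big),
\]
and $e_k=e_k[u]+e_k[v]$. By looking at the larger component we obtain
\begin{equation}\label{point}
|DU|^p\le k\,\e_k\ \text{ if }\varrho\le k,\qquad\quad \varrho^{p-1}\le2^p\e_{2k}\ \text{ if }|U(z)|\le k,\ |U(y)|>2k .
\end{equation}
For $x\in\R^N$ and $j\in\mathbb Z$, let $r_j=2^{-j}$ and let $B_j$ denote the ball $B_{r_j}(x)$. We fix $\phi_j\in C_c^\infty(B_j)$ with $\1_{B_{j+1}}\le\phi_j\le1$ and $|\nabla\phi_j|\le4/r_j$. With $\omega(t)=\min\{t,1/t\}^\delta$, we define
\begin{gather*}
\F_j=\iint_{B_j\times\R^N}|DU|^{p-1}\min\Big\{1,\frac{|y-z|}{r_j}\Big\}^\alpha\dd\nu,\qquad f_j=\big(r_j^{sp-N}\F_j\big)^{\frac1{p-1}},\\
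A_j=\sup_{i\le j}\Big(\fint_{B_i}|U|^q\Big)^{\frac1q},\qquad
I_{j,k}=\sum_{n\ge0}2^{-n\delta}\iint_{B_j\times\R^N}\e_{2^nk}\;\omega\Big(\frac{|y-z|}{r_j}\Big)\dd\nu .
\end{gather*}
These quantities are finite, and $\iint|DU|^{p-1}|D\phi_j|\dd\nu\le C\F_j$.

\begin{lemma}\label{holder}
\textup{(i)} There is $c_j\in\R^2$ such that $\big(\fint_{B_j}|U-c_j|^{q_*}\big)^{1/q_*}\le Cf_j$.

\textup{(ii)} If $k>0$ and $k\ge A_j$, then $f_j^p\le Ck\,r_j^{sp-N}I_{j,k}$.
\end{lemma}

\begin{proof}
(i) By scaling we may take $r_j=1$. Then
\[
\iint_{B_j\times B_j}|DU|^{p-1}|y-z|^{-N-(sp-\alpha)}\dd y\dd z\le Cf_j^{p-1}.
\]
In particular, $\fint_{B_j}|U-c_j|^{p-1}\le Cf_j^{p-1}$ for some value $c_j$ of $U$. If $p\ge2$, apply the Sobolev embedding of $W^{\frac{sp-\alpha}{p-1},p-1}(B_j)$ to $|U-c_j|$. If $p<2$, apply the embedding of $W^{sp-\alpha,1}(B_j)$ to $|U-c_j|^{p-1}$, as in \cite{NOS}.

(ii) Let $\mathbf w=\sum_{n\ge0}2^{-n\delta}\e_{2^nk}$. Using \eqref{point} with the least $n\ge0$ such that $\varrho\le2^nk$, we get
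\[
|DU|^p\le Ck\max\{1,\varrho/k\}^{1+\delta}\,\mathbf w .
\]
Write $t=|y-z|/r_j$. H\"older's inequality gives
\[
\F_j\le CI_{j,k}^{1/p'}\Big(k^{p-1}\iint_{B_j\times\R^N}\max\{1,\varrho/k\}^q\min\{1,t\}^{\alpha p}\omega(t)^{1-p}\dd\nu\Big)^{1/p}.
\]
By the choice of $\delta$, there is $\delta'>0$ such that
\[
\min\{1,t\}^{\alpha p}\omega(t)^{1-p}K(y,z)\le Cr_j^{-sp}\min\{t,1/t\}^{\delta'}|y-z|^{-N}.
\]
Split the $z$-integral into $B_{j-1}$ and the dyadic annuli around it, and use $k\ge A_j$. The last double integral is then at most $Cr_j^{N-sp}$, which proves (ii).
\end{proof}

The next lemma provides balls on which the flux is controlled by the mass. No equation is involved.

\begin{lemma}\label{scales}
Let $U\in\T\times\T$, and let $m\ge0$ be a finite concentrated measure on $\R^N$. Then
\[
\liminf_{j\to\infty}\frac{\F_j+m(B_j)}{m(B_{j+1})}<\infty\qquad\text{for $m$-a.e. }x .
\]
\end{lemma}

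\begin{proof}
Put $a_j=\big(r_j^{sp-N}m(B_{j+1})\big)^{\frac1{p-1}}$ and $\Sigma_k(x)=\sum_{j\ge0}I_{j,k}/m(B_{j+1})$. Any ball $B_{r_j}(y)$ is covered by $C(N)$ sets of diameter less than $r_{j+1}$. Therefore
\[
\int_{B_{r_j}(y)}\frac{\dd m(x)}{m(B_{r_{j+1}}(x))}\le C(N).
\]
Also $\sum_j\omega(t/r_j)\le C$ for all $t>0$. Fubini's theorem now gives $\int\Sigma_k\dd m\le C(M(u)+M(v))$ for $k\ge1$. By Fatou's lemma and (K4), $m$-a.e.\ point $x\in\operatorname{supp}m$ satisfies
\[
\Sigma:=\liminf_{\mathbb N\ni k\to\infty}\Sigma_k(x)<\infty\qquad\text{and}\qquad\sum_{j\ge0}a_j=\infty .
\]

Fix such an $x$ and let $\Theta\ge1$. Suppose that there is $j_0\ge0$ such that every $j>j_0$ satisfies at least one of
\[
\text{(I)}\quad f_j>\Theta a_j,\qquad\qquad\text{(II)}\quad a_j\le\tfrac12a_{j-1}.
\]
We show that this is impossible for large $\Theta$. This suffices, because an index for which both (I) and (II) fail satisfies $\F_j\le\Theta^{p-1}m(B_{j+1})$ and $m(B_j)\le Cm(B_{j+1})$.

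Let $P_J$ be the sum of the $f_j$ over the indices $j_0<j\le J$ that satisfy (I). The alternative gives
\[
\sum_{j_0<j\le J}a_j\le\frac2\Theta P_J+a_{j_0},\qquad\text{and hence}\qquad\sum_{j_0<j\le J}f_j\le3P_J+\Theta a_{j_0}.
\]
In particular $P_J\to\infty$. By Lemma \ref{holder}(i), $|c_j-c_{j-1}|\le C(f_j+f_{j-1})$. Summing, we find
\begin{equation}\label{AP}
A_J\le CP_J+C',
\end{equation}
where $C'$ may depend on $U,m,x,j_0,\Theta$, but not on $J$.

On the other hand, let $k\ge\max\{1,A_J\}$, and let $j\le J$ satisfy (I). By Lemma \ref{holder}(ii),
\[
\Theta^{p-1}a_j^{p-1}f_j\le f_j^p\le Ck\,a_j^{p-1}\frac{I_{j,k}}{m(B_{j+1})}.
\]
Consequently
\begin{equation}\label{PS}
P_J\le Ck\,\Theta^{1-p}\,\Sigma_k(x)\qquad\text{whenever }k\ge\max\{1,A_J\}.
\end{equation}
Since $P_J\to\infty$ and $\Sigma<\infty$, this forces $A_J\to\infty$.

Take a large $k$ with $\Sigma_k(x)\le\Sigma+1$, and let $J$ be the largest index with $A_J\le k$. Since $A_{J+1}\le2^{N/q}A_J$, inequalities \eqref{AP} and \eqref{PS} give
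\[
k\le C\Theta^{1-p}(\Sigma+1)\,k+2^{N/q}C' .
\]
If $\Theta^{p-1}>2C(\Sigma+1)$, this fails as $k\to\infty$.
\end{proof}

\subsection{Test functions}

We now show that \eqref{A1} turns a distributional equation into a renormalized one.

\begin{lemma}\label{test}
Let $U\in\T\times\T$ and $|H|\le C|DU|^{p-1}$. Assume that $D^*H$ is a finite measure $\tau$ in an open set $O$. If $\psi\in W_0^{s,p}(O)$ is bounded and vanishes a.e.\ on $\{|U|>k\}$ for some $k$, then $HD\psi\in L^1(\nu)$ and
\[
\iint H\,D\psi\dd\nu=\int_O\psi\dd\tau_d .
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and $0\le\psi\le1$. By \eqref{point}, $|DU|^{p-1}$ belongs to $L^{p'}(\nu)$ on $\{\varrho\le2k\}$, and to $L^1(\nu)$ on $\{\varrho>2k\}\cap\{\min(|U(y)|,|U(z)|)\le k\}$. Outside these two sets $D\psi=0$. Hence $HD\psi\in L^1(\nu)$. For the same reason,
\begin{equation}\label{cont}
\iint HD\psi_n\dd\nu\to\iint HD\psi\dd\nu\qquad\text{if }0\le\psi_n\le\psi\text{ and }\psi_n\to\psi\text{ in }W^{s,p}.
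\end{equation}

\emph{Step 1.} Let $\psi$ have compact support in $O$, and let $\psi_\eps$ be its standard mollification. We claim that
\begin{equation}\label{moll}
\liminf_{\eps\to0}\iint|DU|^{p-1}|D(\psi_\eps-\psi)|\dd\nu=0 .
\end{equation}
The integral over $\{\varrho\le2k\}$ tends to zero, since $\psi_\eps\to\psi$ in $W^{s,p}$. By symmetry, it remains to consider the pairs with $\varrho=|U(y)|>2k$. For them $\psi(y)=0$ and $|DU|\le2|U(y)|$. By \eqref{point},
\[
b(y,z):=|U(y)|^{p-1}\1_{\{|U(y)|>2k\}}\,\psi(z)\,|y-z|^{-N-sp}\in L^1(\R^{2N}).
\]
Put $\theta_\eps(y)=\fint_{B_{3\eps}(y)}\psi$. Then
\[
\beta(\eps):=\eps^{-sp}\int_{\{|U|>2k\}}|U|^{p-1}\theta_\eps\dd y\le C\iint_{|y-z|<3\eps}b\dd y\dd z\to0 .
\]

For $|y-z|>2\eps$ we use $|D(\psi_\eps-\psi)|\le C\theta_\eps(y)+|\psi_\eps(z)-\psi(z)|$. The first term contributes at most $C\beta(\eps)$. The second gives an integrand that tends to zero a.e.\ and is bounded by $C(b+b_\eps)$, where $b_\eps$ is the mollification of $b$ in the variable $z$. Since $b_\eps\to b$ in $L^1$, its integral tends to zero.

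For $|y-z|\le2\eps$, the term with $D\psi$ contributes at most $C\iint_{|y-z|\le2\eps}b\to0$. Moreover, $|D\psi_\eps|\le C\eps^{-1}|y-z|\theta_\eps(y)$. Fix an integer $n$ with $nq_c\gamma>1$. By \eqref{weak} and \eqref{small}, the pairs with $|U(y)|>\eps^{-n}$ contribute $O(\eps^{nq_c\gamma-1})$. Since $p-\delta(p-1)>sp$, H\"older's inequality bounds the contribution of the other pairs by $C\,Y(\eps)^{1/p'}\beta(\eps)^{1/p}$, where
\[
Y(\eps)=\iint_{\{|y-z|\le2\eps,\ 2<\varrho\le\eps^{-n}\}}\frac{|DU|^p}{\varrho}\Big(\frac{|y-z|}\eps\Big)^\delta\dd\nu .
\]
By \eqref{point}, each dyadic range of $\varrho$ contributes at most $2(M(u)+M(v))$ to $\iint|DU|^p\varrho^{-1}\dd\nu$. Hence
\[
\sum_{j=1}^JY(2^{-j})\le C\iint_{\{2<\varrho\le2^{nJ}\}}\frac{|DU|^p}\varrho\dd\nu=O(J).
\]
So $Y(2^{-j})$ is bounded along a subsequence, and \eqref{moll} follows.

\emph{Step 2.} For compactly supported $\psi$ we have $\iint HD\psi_\eps\dd\nu=\int\psi_\eps\dd\tau$. Along a subsequence realizing \eqref{moll}, $\psi_\eps\to\psi$ q.e. Therefore
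\begin{equation}\label{err}
\Big|\iint HD\psi\dd\nu-\int\psi\dd\tau_d\Big|\le|\tau_c|(\operatorname{supp}\psi).
\end{equation}
For general $\psi$, let $Z\subset O$ be compact and polar. Choose $\xi_n\in C_c^\infty(O\setminus Z)$ converging to $\psi$ in $W^{s,p}$ and q.e. Apply \eqref{err} to $\psi_n=\min\{\psi,(\xi_n)_+\}$ and use \eqref{cont}. The left-hand side of \eqref{err} is then at most $|\tau_c|(O\setminus Z)$, which can be made arbitrarily small.
\end{proof}

\subsection{Kato's inequality: Proof of Theorem \ref{unique}}

For $U=(u,v)\in\T\times\T$ we put
\[
F=\Phi(Du)-\Phi(Dv).
\]
This function has the sign of $D(u-v)$. The following lemma is the place where nonlocality is essential.

\begin{lemma}\label{minority}
Let $E\subset\R^N$ be measurable, and put $\Gamma(y)=\int|F|\,|D\1_E|\,K(y,z)\dd z$. If $|B_j\setminus E|\ge c_0|B_j|$ with $c_0>0$, then for every $\eta>0$,
\[
\iint\overline{\1_E}\,|F|\,|D\phi_j|\dd\nu\le\eta\,\F_j+C_{\eta,c_0}\int_{B_j}\Gamma\dd y .
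\]
\end{lemma}

\begin{proof}
Write $B=B_j$ and $r=r_j$. Only pairs with at least one point in $B$ matter. Those with exactly one point in $E$ contribute at most $\int_B\Gamma$. For $\theta\in(0,1)$, those with $|y-z|<\theta r$ contribute at most $C\theta^{1-\alpha}\F_j$. Fix $\theta$ with $C\theta^{1-\alpha}\le\eta/2$, and let $R\subset E\times E$ be the symmetric set of the remaining pairs.

For $a\in\R^2$ let $\Psi(a)=\Phi(a_1)-\Phi(a_2)$, so that $F=\Psi(DU)$. If $\Psi(a)=\Psi(b)=0$, then $\Psi(a-b)=0$. By homogeneity and compactness, for every $\eps>0$ there is $C_\eps$ such that
\[
|\Psi(a-b)|\le\eps\big(|a|^{p-1}+|b|^{p-1}\big)+C_\eps\big(|\Psi(a)|+|\Psi(b)|\big).
\]
With $Q=\eps|DU|^{p-1}+C_\eps|F|$, this gives the three-point inequality
\[
|F(y,z)|\le Q(\xi,y)+Q(\xi,z)\qquad\text{for all }\xi,y,z .
\]
For $\xi\in B$ we also have
\[
\int_{\{z:\,(y,z)\in R\}}K(y,z)\dd z\le\frac{C_\theta\,r^N}{(r+|y-x|)^{N+sp}}\le C_\theta\,r^N\min\Big\{1,\frac{|\xi-y|}r\Big\}^\alpha K(\xi,y).
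\]
We average the three-point inequality over $\xi\in B\setminus E$ and integrate over $R$. The result is
\[
\iint_R|F|\dd\nu\le\frac{C_\theta}{c_0}\iint_{(B\setminus E)\times E}Q(\xi,y)\min\Big\{1,\frac{|\xi-y|}r\Big\}^\alpha\dd\nu
\le\frac{C_\theta}{c_0}\Big(\eps\F_j+C_\eps\int_B\Gamma\Big).
\]
It remains to choose $\eps$ small.
\end{proof}

\begin{proposition}\label{kato}
Let $u,v\in\T$ satisfy $Lu-Lv=\sigma$ in $\mathcal D'(\Omega)$, where $\sigma\in\Mb$. For $t\ge0$ put
\[
\chi=\1_{\{u-v>t\}},\qquad\Gamma(y)=\int|F|\,|D\chi|\,K(y,z)\dd z,\qquad\tau=D^*(\overline\chi F).
\]
Then $\Gamma\in L^1(\R^N)$, and $\tau$ is a finite measure on $\R^N$ with $\tau(\R^N)=0$. If in addition $u,v$ satisfy \eqref{A2}, or $\Omega$ satisfies \eqref{dens}, then
\begin{equation}\label{K}
\tau+\Gamma\le\chi\,\sigma_d+\sigma_c^+\qquad\text{in }\R^N .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. $\tau$ is a measure.} Let $S_k=\min\{1,(2-|U|/k)_+\}$ and $0\le\phi\in C_c^\infty(\R^N)$, and put $\psi=\phi S_k$. Let $\chi_\eps=\min\{1,(u-v-t)_+/\eps\}$. The function $\psi\chi_\eps$ is unchanged if $u,v$ are replaced by $T_{2k}u,T_{2k}v$. Since $t\ge0$, it belongs to $W_0^{s,p}(\Omega)$. Lemma \ref{test}, with $H=F$ and $O=\Omega$, gives
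\[
\iint\overline{\chi_\eps}\,F\,D\psi\dd\nu+\iint\overline\psi\,F\,D\chi_\eps\dd\nu=\int\psi\chi_\eps\dd\sigma_d .
\]
Here $FD\psi\in L^1(\nu)$ by \eqref{point}, and $FD\chi_\eps\ge0$. Letting $\eps\to0$ and using Fatou's lemma, we get
\begin{equation}\label{star}
\iint\overline\chi F\,D(\phi S_k)\dd\nu+\int\phi S_k\Gamma\dd y\le\int\phi S_k\chi\dd\sigma_d .
\end{equation}
By \eqref{point}, $|F|\,|DS_k|\le C\e_{4k}$. Let $e$ be a weak$^*$ limit point of the bounded measures $e_{4k}$ as $k\to\infty$. Writing $D(\phi S_k)=\overline{S_k}D\phi+\overline\phi DS_k$ and passing to the limit in \eqref{star}, we obtain
\begin{equation}\label{rough}
\tau+\Gamma\le\chi\sigma_d+Ce\qquad\text{in }\mathcal D'(\R^N).
\end{equation}
The difference of the two sides is a nonnegative Radon measure. By Lemma \ref{apriori} and dominated convergence, $\langle\tau,\phi_j\rangle\to0$ as $j\to-\infty$. Testing \eqref{rough} with these cutoffs shows that $\Gamma\in L^1$, that $\tau$ is finite, and that $\tau(\R^N)=0$.

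\emph{Step 2. The diffuse part.} We can now apply Lemma \ref{test} with $H=\overline\chi F$ and $O=\R^N$. The first term in \eqref{star} equals $\int\phi S_k\dd\tau_d$. Since $S_k\to1$ q.e., we conclude that
\begin{equation}\label{diff}
\tau_d+\Gamma\le\chi\sigma_d .
\end{equation}

\emph{Step 3. The concentrated part in $\Omega$.} For $i=0,1$ let $E^i=\{\chi=i\}$ and $\tau^i=D^*(\overline{\1_{E^i}}F)$. In $\Omega$ we have $\tau^1=\tau$ and $\tau^0=\sigma-\tau$. We claim that
\[
m:=\min\{|\tau^0_c|,|\tau^1_c|\}=0\qquad\text{in }\Omega .
\]
Suppose not. The measure $m$ is singular with respect to Lebesgue measure, and $m\le|\tau^i|$. By the Lebesgue--Besicovitch theorem, for $m$-a.e.\ $x$ there are numbers $d^i$ with $|d^i|\ge1$ such that, as $j\to\infty$,
\[
\int_{B_j}\Gamma=o\big(m(B_j)\big),\qquad|\tau^i-d^im|(B_j)=o\big(m(B_j)\big).
\]
By Lemma \ref{scales}, we can choose such an $x$, a constant $\Theta$ and a sequence $j\to\infty$ along which $\F_j+m(B_j)\le\Theta\,m(B_{j+1})$.

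For each $j$, one of the sets $E^0,E^1$ occupies at most half of $B_j$. Both sets give the same function $\Gamma$ in Lemma \ref{minority}. For the corresponding $i$ we therefore get
\[
(1-o(1))\,m(B_{j+1})\le\Big|\int\phi_j\dd\tau^i\Big|\le\eta\F_j+C_\eta\int_{B_j}\Gamma\le\big(\eta\Theta+o(1)\big)m(B_{j+1}).
\]
This is a contradiction for $\eta<1/\Theta$, and the claim follows.

Thus $\tau_c^0$ and $\tau^1_c$ are mutually singular in $\Omega$, and their sum is $\sigma_c$. Hence $\tau_c$ is the restriction of $\sigma_c$ to a Borel set, and $\tau_c\le\sigma_c^+$ in $\Omega$.

\emph{Step 4. The concentrated part outside $\Omega$.} If \eqref{A2} holds, then $e(\R^N\setminus\Omega)=0$, and \eqref{rough} gives $\tau_c\le0$ outside $\Omega$. If \eqref{dens} holds, then $|B_j\setminus E^1|\ge c_0|B_j|$ for every $x\notin\Omega$ and all large $j$. We then repeat Step 3 with $i=1$ only, taking for $m$ the restriction of $|\tau_c|$ to $\R^N\setminus\Omega$. This gives $m=0$.

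Together with \eqref{diff}, Steps 3 and 4 prove \eqref{K}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{unique}}]
Apply \eqref{K} with $t=0$ and $\sigma=\mu_1-\mu_2-(g(u)-g(v))$, and take total masses. Since $\tau(\R^N)=0$ and $g$ is nondecreasing,
\[
\int\Gamma\dd y+\int_\Omega(g(u)-g(v))_+\dd y\le(\mu_1-\mu_2)^+(\Omega).
\]
If $u(y)>v(y)$ and $z\notin\Omega$, then $|F||D\chi|=\Phi(u(y))-\Phi(v(y))$. Since $\int_{\R^N\setminus\Omega}K(y,z)\dd z\ge c|\Omega|^{-sp/N}$, inequality \eqref{contr} follows.
\end{proof}

\subsection{Existence and main properties}

\begin{proposition}\label{green}
For every $\mu\in\Mb$, problem \eqref{P} with $g=0$ has a unique admissible solution $\G[\mu]$, and $M(\G[\mu])\le|\mu|(\Omega)$. If $\mu_n\to\mu$ narrowly, then $\G[\mu_n]\to\G[\mu]$ in measure. If $\mu\ge0$, then
\begin{equation}\label{wolff}
0\le\G[\mu]\le C\,\W[\mu]\qquad\text{a.e. in }\Omega .
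\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be an admissible solution of $Lu=\mu$. Let $\phi\ge0$ be the sum of a constant and a function in $C_c^\infty(\R^N)$. Test \eqref{K}, for $v=0$, with $\phi$, and integrate over $t\in(0,k)$. Adding the same inequality for $-u$, we find
\begin{equation}\label{loc}
\int\phi\dd e_k[u]\le\int\phi\dd|\mu|+\frac1k\iint\overline{|T_ku|}\,|Du|^{p-1}|D\phi|\dd\nu .
\end{equation}
The choice $\phi=1$ gives $M(u)\le|\mu|(\Omega)$.

Now let $u_n$ be admissible solutions with data $\mu_n\to\mu$ narrowly. The truncations $T_ku_n$ are bounded in $W_0^{s,p}(\Omega)$. By the compact embedding in $L^p$ and \eqref{weak}, a subsequence of $u_n$ converges a.e.\ to some $u$. Fatou's lemma gives $u\in\T$, and Lemma \ref{apriori} gives $Lu=\mu$.

To check \eqref{A2}, fix $\eta>0$. By tightness there is $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$ and $\int(1-\xi)\dd|\mu_n|\le\eta$ for all $n$. Use \eqref{loc} for $u_n$ with $\phi=1-\xi$. Distinguish the pairs where $|u_n|\le\sqrt k$ at both points from the others. By \eqref{weak} and \eqref{small}, the last term is $O(k^{-1/2}+k^{-q_c\gamma/2})$, uniformly in $n$. Fatou's lemma then yields $\limsup_k\int(1-\xi)\dd e_k[u]\le\eta$.

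So $u$ is admissible. By Theorem \ref{unique}, the whole sequence converges to $u$ in measure.

For bounded data, a weak solution $u\in W_0^{s,p}(\Omega)$ is found by minimization. It is admissible because $e_k[u](\R^N)\le k^{-1}\iint|Du|^p\dd\nu$. The mollifications of $\mu$, restricted to $\Omega$, converge narrowly to $\mu$. This proves existence.

Finally, \cite[Propositions 2.8 and 2.10]{G} show that, for $\mu\ge0$, a subsequence of the weak solutions with mollified data converges a.e.\ to a function satisfying \eqref{wolff}; see also \cite[Section 1.1]{NOS}. By the above, this function is $\G[\mu]$.
\end{proof}

If \eqref{dens} holds and $u\in\T$ solves $Lu=\sigma\in\Mb$, then $u=\G[\sigma]$ by Theorem \ref{unique}. Hence \eqref{A2} is automatic in such domains.

\subsection{Non-admissible solutions: Proof of Proposition \ref{example}}

Let $\beta=1-\frac32s$ and $w(y)=\operatorname{sign}(y_1)|y_1|^{-\beta}$. Consider the absolutely convergent integrals
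\[
I=\int_0^\infty\frac{1-t^{-\beta}}{|1-t|^{1+2s}}\dd t=\int_0^1\frac{(1-t^\beta)(t^{2s-1}-t^{-\beta})}{(1-t)^{1+2s}}\dd t,\qquad J=\int_0^\infty\frac{1+t^{-\beta}}{(1+t)^{1+2s}}\dd t .
\]
Since $\beta>1-2s$, we have $I<0<J$. Put $K=|y-z|^{-N-2s}$ if $y_1z_1>0$, and $K=\frac{|I|}J|y-z|^{-N-2s}$ otherwise. Integrating first in $z_2,\dots,z_N$, we find for $y_1\ne0$
\[
\int Dw\,K\dd z=0,\qquad\int|Dw|\,K\dd z=C|y_1|^{-\beta-2s}.
\]
For $\phi\in C_c^\infty(\R^N)$, the integral $\iint DwD\phi\dd\nu$ converges absolutely, because $2s<1$ and $\beta<1$. If $\phi$ is even in $y_1$, it vanishes by symmetry. If $\phi$ is odd in $y_1$, then $|\phi|\le C|y_1|$. As $\beta+2s<2$, Fubini's theorem shows that it vanishes again. Thus $Lw=0$ in $\mathcal D'(\R^N)$.

Let $\xi\in C_c^\infty(\Omega)$ be radial, nonincreasing and equal to $1$ near $0$, and put $u=\xi w$. The identity
\[
Du\,D\phi-Dw\,D(\xi\phi)=D\xi\,\big(w(z)\phi(y)-w(y)\phi(z)\big)
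\]
shows that $Lu=f$, where $f(y)=2\int D\xi\,w(z)K(y,z)\dd z$ belongs to $L^1(\Omega)$.

By scaling in the first variable, $u\in W^{h,\ell}(\R^N)$ whenever $(\beta+h)\ell<1$. This covers Definition \ref{def}(ii), because $(\beta+s)\frac N{N-s}\le1$ for $N\ge2$. Next, $T_ku$ is bounded and is monotone in $y_1$ on each side of $\{y_1=0\}$, while its other partial derivatives are bounded by $|\nabla\xi||w|\in L^1$. So $T_ku\in BV\cap L^\infty$. Since $2s<1$ and the support is compact in $\Omega$, we get $T_ku\in W_0^{s,2}(\Omega)$. Hence $u$ is a very weak solution.

However, the pairs near $0$ with $y_1>0>z_1$ give $e_1[u](\R^N)\ge c\int_0^{c}t^{-\beta-2s}\dd t=\infty$. Therefore $u\ne\G[f]$.\qed

\section{Nonlocal equations with absorption nonlinearities}\label{s3}

\subsection{A sufficient condition}

The approximation scheme in this subsection is the one used in \cite{BNV,G}.

\begin{lemma}\label{suff}
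\textup{(i)} Let $u_n$ be admissible solutions of \eqref{P} with nonlinearities $g_n$ and data $\mu_n$. Assume that $g_n\to g$ locally uniformly, $\mu_n\to\mu$ narrowly, and $\{g_n(u_n)\}$ is equi-integrable. Then $\mu$ is good, $u_n$ converges in measure to its solution $u$, and $g_n(u_n)\to g(u)$ in $L^1(\Omega)$.

\textup{(ii)} The set of good measures is closed in total variation.

\textup{(iii)} If $g(\G[\mu^+])$ and $g(-\G[\mu^-])$ are integrable, then $\mu$ is good.
\end{lemma}

\begin{proof}
(i) Along a subsequence, $g_n(u_n)\rightharpoonup f$ weakly in $L^1(\Omega)$. By Proposition \ref{green}, $u_n=\G[\mu_n-g_n(u_n)]$ converges in measure to $u=\G[\mu-f]$. By Vitali's theorem, $f=g(u)$ and the convergence in $L^1$ is strong. By uniqueness, the whole sequence converges.

(ii) If good measures $\mu_n$ converge in total variation, then $g(u_n)$ is a Cauchy sequence in $L^1(\Omega)$ by \eqref{contr}. Now apply (i).

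(iii) Suppose first that $g$ is bounded. Bounded data are then good, by minimization. By mollification and (i), every measure is good.

In general, let $u_n$ be the solution with nonlinearity $g_n=T_n\circ g$ and datum $\mu$. The function $\G[\mu^+]\ge0$ solves the same problem with the larger datum $\mu^++g_n(\G[\mu^+])$. So Theorem \ref{unique} gives $u_n\le\G[\mu^+]$, and in the same way $u_n\ge-\G[\mu^-]$. Hence $g_n(u_n)$ is dominated in $L^1(\Omega)$, and (i) applies.
\end{proof}

\subsection{A necessary condition}

\begin{proposition}\label{nec}
Let $u\in\T$ and $Lu=\sigma\in\Mb$ in $\mathcal D'(\Omega)$. Then $\sigma_c^+$ is a countable sum of compactly supported measures $\lambda\ge0$, each of which satisfies, for some $t_\lambda$,
\begin{equation}\label{dist}
|\{\M[\lambda]>Ct\}|\le C\,|\{u>t\}|\qquad\text{for all }t\ge t_\lambda .
\end{equation}
\end{proposition}

\begin{proof}
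\emph{Step 1. Reduction to $u_+$.} Clearly $u_\pm\in\T$. Use the first part of Proposition \ref{kato} with $v=0$ and $t=0$, so that $\chi=\1_{\{u>0\}}$. The two functions
\[
\overline\chi\,\Phi(Du)-\Phi(Du_+)\qquad\text{and}\qquad\Phi(Du)-\Phi(Du_+)+\Phi(Du_-)
\]
are bounded in modulus by $C|Du|^{p-1}|D\chi|\in L^1(\nu)$. Hence $\tau:=Lu_+$ is a finite measure on $\R^N$. By symmetry, so is $\tau':=Lu_-$. Moreover, $\sigma_c=\tau_c-\tau_c'$ in $\Omega$.

From now on we take $U=(u_+,0)$. For $\phi\in C_c^\infty(\R^N)$ and $k>0$, Lemma \ref{test} applied to $\phi\,(1-u_+/k)_+$ gives
\begin{equation}\label{en}
\int\phi\dd e_k=\iint\overline{(1-u_+/k)_+}\;\Phi(Du_+)\,D\phi\dd\nu-\int\phi\,(1-u_+/k)_+\dd\tau_d .
\end{equation}
As $k\to\infty$, the right-hand side tends to $\int\phi\dd\tau_c$. Thus $m:=\tau_c\ge0$. In the same way $\tau'_c\ge0$, and therefore $\sigma_c^+\le m$. Taking $\phi=\phi_{j-1}$ in \eqref{en}, we also obtain
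\begin{equation}\label{cacc}
m(B_j)+\sup_{k>0}e_k(B_j)\le C\F_{j-1}+2|\tau_d|(B_{j-1}).
\end{equation}

\emph{Step 2. The mass is controlled by the averages of $u_+$.} We may assume $u_+\not\equiv0$. Let $\eta\in(0,1)$ be a small constant, fixed below. Since $|\tau_d|$ and $m$ are mutually singular, $|\tau_d|(B_j)=o(m(B_j))$ for $m$-a.e.\ $x$. Hence $m$ is carried by countably many disjoint compact sets $E$, for each of which there is $j_0\ge0$ with
\[
|\tau_d|(B_j)\le\eta^{p-1}m(B_j)\qquad\text{for }x\in E,\ j\ge j_0 .
\]
Fix such a set $E$, and let $\lambda$ be the restriction of $\sigma_c^+$ to $E$. Put $a_j=(r_j^{sp-N}m(B_j))^{\frac1{p-1}}$.

Let $x\in E$ and $j>j_0$. Inequality \eqref{cacc} and Lemma \ref{holder}(ii) with $k=A_j$ give
\[
a_j\le C_0(f_{j-1}+\eta\,a_{j-1}),\qquad f_j^p\le CA_j(f_{j-1}+a_{j-1})^{p-1}.
\]
By Young's inequality, $f_j\le\eta(f_{j-1}+a_{j-1})+C_\eta A_j$. For a sufficiently small $\eta$, depending only on $C_0$, the numbers $b_j=f_j+a_j/(4C_0)$ therefore satisfy
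\[
b_j\le\tfrac12b_{j-1}+CA_j .
\]
The sequence $A_j$ is nondecreasing. By Lemma \ref{apriori}, $b_{j_0}$ and $A_{j_0}$ are bounded by some $t_0>0$ independent of $x$. Iteration yields
\begin{equation}\label{key}
a_j+f_j\le C_1(A_j+t_0)\qquad\text{for }x\in E,\ j\ge j_0 .
\end{equation}

\emph{Step 3. Level sets.} Let $C_2=3C_14^{\frac{N-sp}{p-1}}$ and $t\ge t_0$. Suppose that $\M[\lambda](y)>C_2t$, so that $\lambda(B_r(y))>(C_2t)^{p-1}r^{N-sp}$ for some $r$. If $t$ is large enough, independently of $y$, then $4r\le r_{j_0}$.

Choose $x\in E\cap B_r(y)$ and $j$ with $2r\le r_j<4r$. Then $j>j_0$ and $B_r(y)\subset B_j$, so $a_j\ge3C_1t$. By \eqref{key}, $A_j\ge2t>A_{j_0}$. Hence the supremum that defines $A_j$ is attained at an index $i$ with $j_0<i\le j$, and $A_i=A_j$.

By \eqref{key}, $f_i\le2C_1A_i$. Lemma \ref{holder}(i) then gives the reverse H\"older inequality
\[
\Big(\fint_{B_i}u_+^{q_*}\Big)^{1/q_*}\le CA_i=C\Big(\fint_{B_i}u_+^{q}\Big)^{1/q}.
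\]
Let $\theta=|B_i\cap\{u>A_i/2\}|/|B_i|$. H\"older's inequality gives $A_i^q\le(A_i/2)^q+(CA_i)^q\theta^{1-q/q_*}$, so $\theta\ge c>0$.

Since $A_i/2\ge t$ and $y\in B_i$, the uncentred Hardy--Littlewood maximal function of $\1_{\{u>t\}}$ is at least $c$ at $y$. The weak type $(1,1)$ inequality now proves \eqref{dist}.
\end{proof}

\subsection{Subcritical nonlinearities: Proof of Theorem \ref{subcritical}}

Assume \eqref{sub}, and let $u\in\T$ with $M(u)\le M$. By \eqref{weak} and integration by parts,
\begin{equation}\label{equi}
\int_{\{|u|>t\}}|g(u)|\dd x\le q_cC_M\int_t^\infty\big(g(r)-g(-r)\big)r^{-q_c-1}\dd r,\qquad t\ge1 .
\end{equation}
So $g(\pm\G[\mu^\pm])\in L^1(\Omega)$, and every $\mu$ is good by Lemma \ref{suff}(iii). Thus (i) implies (ii), and (ii) clearly implies (iii).

Next let $\mu_n\to\mu$ narrowly. Comparing $u_n$ with the zero solution in \eqref{contr}, we get $\|g(u_n)\|_{L^1}\le|\mu_n|(\Omega)$. Hence $M(u_n)\le2|\mu_n|(\Omega)$ by Proposition \ref{green}. By \eqref{equi}, $\{g(u_n)\}$ is equi-integrable, and Lemma \ref{suff}(i) gives the stated convergence.

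Finally, assume (iii), and let $u$ be the solution with datum $\delta_x$. Points are polar, since $sp<N$. So Proposition \ref{nec} gives \eqref{dist} for a positive multiple $\lambda$ of $\delta_x$. This means that $|\{u>t\}|\ge ct^{-q_c}$ for large $t$. Since $g(u)\in L^1(\Omega)$, we obtain $\int_1^\infty t^{-q_c}\dd g(t)<\infty$, that is, $\int_1^\infty g(t)t^{-q_c-1}\dd t<\infty$. The datum $-\delta_x$ gives the same conclusion for $-g(-t)$. This proves (i).\qed

\subsection{Doubling and power nonlinearities: Proof of Theorems \ref{doubling} and \ref{power}}

\begin{proof}[\textbf{Proof of Theorem \ref{doubling}}]
Assume that the decomposition exists, and put $\mu_n=\sum_{i\le n}(\lambda_i^+-\lambda_i^-)$. By \eqref{wolff},
\[
\G[\mu_n^\pm]\le C_n\max_{i\le n}\W[\lambda_i^\pm].
\]
The doubling condition gives $g(\pm\G[\mu_n^\pm])\in L^1(\Omega)$. By Lemma \ref{suff}(iii) each $\mu_n$ is good, and by Lemma \ref{suff}(ii) so is $\mu$.

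Conversely, let $u$ be an admissible solution. It suffices to decompose $\mu^+=\mu_d^++\mu_c^+$, since $\mu^-$ is treated by passing to $-u$ and $-g(-t)$. The part $\mu_d^+$ is covered by (K5).

The concentrated part of $\mu-g(u)$ is $\mu_c$. So Proposition \ref{nec} writes $\mu_c^+$ as a countable sum of measures $\lambda$ that satisfy \eqref{dist}. Fix one of them, and write $\W=\W[\lambda]$ and $\M=\M[\lambda]$. The sets $\{\W>t\}$ and $\{\M>t\}$ are bounded for every $t>0$.

Let $g_*=(g-g(1))_+$. Integrate \eqref{dist} against $\dd g(t)$, and use $g(u)\in L^1(\Omega)$ and the doubling condition. This gives
\[
\int_{\R^N}g_*(\M/\eps)\dd x<\infty\qquad\text{for every }\eps>0 .
\]
The functions $g_n=\min\{g_*,n\}$ satisfy $g_n(t)\le C'(\1_{\{t>1\}}+g_n(t/3))$ for $t\ge0$, with $C'$ independent of $n$. Integrating (K3) against $\dd g_n(t)$, we find
\[
\int g_n(\W)\dd x\le C'|\{\W>1\}|+C'Ce^{-c/\eps}\int g_n(\W)\dd x+C'\int g_*(\M/\eps)\dd x .
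\]
The left-hand side is finite. For small $\eps$ we absorb the middle term and then let $n\to\infty$. We conclude that $g(\W[\lambda])\in L^1(\Omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{power}}]
By Theorem \ref{doubling}, $\mu$ is good if and only if $|\mu|$ is a countable sum of measures $\lambda\ge0$ with $\W[\lambda]\in L^\kappa(\Omega)$. After splitting them further, we may take these measures compactly supported in $\Omega$. By (K2), the condition on $\lambda$ then reads $G_{sp}*\lambda\in L^{\frac\kappa{p-1}}(\R^N)$. The exponent conjugate to $\frac\kappa{p-1}$ is $\frac\kappa{\kappa-p+1}$, so (K1) gives the stated criterion. Uniqueness follows from Theorem \ref{unique}.
\end{proof}

\begin{remark}\label{all}
If $sp<1$, the condition in Theorem \ref{power} is necessary for the existence of any very weak solution $u$, admissible or not. To see this, let $m=\mu_c^+$ and $\vartheta=|\mu-g(u)-m|$. These are mutually singular Radon measures in $\Omega$. Since $sp<1$, the function $\min\{1,|z|\}|z|^{-N-sp}$ is integrable. Testing the equation with $\phi_{j-1}$ therefore gives, for $B_{j-1}\subset\Omega$,
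\[
m(B_j)\le Cr_j^{N-sp}\,\tilde A_j^{\,p-1}+\vartheta(B_{j-1}),\qquad\tilde A_j^{\,p-1}:=\sup_{i\le j}\fint_{B_i}|u|^{p-1}.
\]
Choose compact sets $E\subset\Omega$ as in Step 2 of Proposition \ref{nec}, with $\vartheta$ in place of $|\tau_d|$. On $E$ we get $a_j\le\frac12a_{j-1}+C\tilde A_j$ for $j>j_0$. Let $\lambda$ be the restriction of $m$ to $E$, and let $\mathsf M$ be the uncentred Hardy--Littlewood operator. Iterating, and choosing balls as in Step 3, we obtain
\[
\M[\lambda]^{p-1}\le C\,\mathsf M(|u|^{p-1})+C_E .
\]
Now $u\in L^\kappa_{loc}(\Omega)\cap L^{p-1}(\R^N)$ with $\kappa>p-1$, and $\M[\lambda]$ is bounded away from $E$. Hence $\M[\lambda]\in L^\kappa_{loc}(\R^N)$. The last two proofs then apply without change.
\end{remark}

\end{document}
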